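\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bOm}{\overline{\Omega}_T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Degenerated Circle Packings and Combinatorial Ricci Flows on the Whole Boundary of the Total Geodesic Curvature Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total geodesic curvatures of generalized hyperbolic circle packings with a given nerve fill an open polytope. Hu, Lu, Tan, Zhong and Zhou asked whether its boundary points come from geometric surfaces, and answered this for part of the boundary. We answer it for the whole boundary. Every point is realized by a unique circle packed surface with hyperbolic and Euclidean components. These surfaces compactify the space of packings, and the curvature map extends to a homeomorphism onto the closed polytope, with an optimal stability estimate. The combinatorial Ricci flow converges in this compactification for every prescribed vector and every initial surface, and we determine its exact rate.
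\end{abstract}

\section{Introduction}
\subsection{Background}
Circle packings with prescribed cone angles were studied by Thurston \cite{Th}. They can be found by the variational principle of Colin de Verdi\`ere \cite{CdV} or by the combinatorial Ricci flow of Chow-Luo \cite{CL}. Nie \cite{Nie} proposed to prescribe the total geodesic curvatures of the circles instead. Ba-Hu-Sun \cite{BHS} carried this out for hyperbolic packings by circles, horocycles and hypercycles. Later work treats polygonal decompositions and boundary value problems \cite{HQSZ,HHLQ}. In these results the prescribed data must satisfy strict linear inequalities.

Chow-Luo asked what the flow does when such inequalities fail. Takatsu \cite{Ta} treated the borderline case for Thurston's patterns with all cone angles $2\pi$, describing the shrinking clusters of circles by nested Euclidean patterns. For total geodesic curvatures, Hu-Lu-Tan-Zhong-Zhou \cite{HLTZZ} treated the degenerations in which hypercycles become geodesics; see \cite{HLSZ} for a spherical counterpart. Their results leave out all data that force some circle to shrink. In this paper we allow both kinds of degeneration, simultaneously and at any number of scales.

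\subsection{The realization problem on the whole boundary}
Fix a simple triangulation $G$ of a connected closed surface, with vertex set $V=\{1,\dots,|V|\}$ and face set $F$. Each $\vec k\in\Omega_k:=\R^V_{>0}$ determines a hyperbolic circle packed surface with nerve $G$, whose circle $C_v$ has geodesic curvature $k_v$. The \emph{total geodesic curvature} $T_v(\vec k)$ is $k_v$ times the length of $C_v$. Put $\Phi(\vec k):=(T_v(\vec k))_{v\in V}$. For $I\subset V$, let $F_I$ be the set of faces meeting $I$, and put
\[
\eta^I(\vec T):=\pi|F_I|-\sum_{v\in I}T_v,\qquad
\Omega_T:=\{\vec T\in\R^V_{>0}\mid \eta^I(\vec T)>0\text{ for all }I\neq\varnothing\}.
\]
By \cite{BHS} (see also \cite[Theorem 2.7]{HLTZZ}), $\Phi$ is a homeomorphism from $\Omega_k$ onto $\Omega_T$. The following question is raised in \cite{HLTZZ}.

\medskip
\noindent{\bf Problem }\;{\em Is each point of $\partial\Omega_T$ the total geodesic curvature of a geometric surface, and how is that surface found?}
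\medskip

The main theorem of \cite{HLTZZ} settles this on the set $\partial_0\Omega_T$ of boundary points at which all the inequalities $\eta^I>0$ remain strict. It extends $\Phi$ to a homeomorphism from $\R^V_{\ge0}$ onto $\Omega_T\cup\partial_0\Omega_T$. This misses every face $\{\eta^I=0\}$, and hence every vertex of the closed polytope $\bOm$ except the origin.

We realize the remaining points by \emph{multi-scale circle packed surfaces} (Definition \ref{def:surf}). Such a surface has hyperbolic components and Euclidean components, the latter taken up to scaling. A Euclidean component is a magnified cluster of shrinking circles, in which the larger neighbouring circles appear as straight boundary lines. The surfaces without Euclidean components are exactly those of \cite{BHS,HLTZZ}.

\begin{theorem}\label{thm:real}
A vector $\vec T\in\R^V$ is the total geodesic curvature of a multi-scale circle packed surface with nerve $G$ if and only if $\vec T\in\bOm$. The surface is unique, and its type is read off from $\vec T$ as follows.
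\begin{enumerate}
\item A face $f$ is Euclidean if and only if $f\in F_I$ for some $I$ with $\eta^I(\vec T)=0$.
\item The arc of $C_v$ in a face $f$ is geodesic if and only if $T_v=0$, or $f\in F_I$ for some $I$ with $\eta^I(\vec T)=0$ and $v\notin I$.
\end{enumerate}
\end{theorem}

Let $\M$ be the space of these surfaces. A \emph{stratum} of $\M$ consists of the surfaces with given Euclidean faces and given geodesic arcs. Theorem \ref{thm:real} is deduced from the next result, in which $\bOm$ counts as a face of itself.

\begin{theorem}\label{thm:homeo}
The space $\M$ is a compactification of $\Omega_k$, and $\Phi$ extends to a homeomorphism $\bPhi:\M\to\bOm$. The images of the strata are exactly the relatively open faces of $\bOm$.
\end{theorem}

The topology of $\M$ is geometric: each component of a limit surface is a rescaled limit of the approximating surfaces (Proposition \ref{prop:geom}). Uniqueness comes from a quantitative statement. For $x\in\M$, let $T^f_v(x)$ be the total geodesic curvature of the arc of $C_v$ in $f$, and let $T^f_0(x):=\pi-\sum_{v\in f}T^f_v(x)$.

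\begin{theorem}\label{thm:stab}
For all $x,x'\in\M$, $f\in F$ and $j\in f\cup\{0\}$,
\begin{equation}\label{eq:stab}
\big|T^f_j(x)-T^f_j(x')\big|\le\max_{I\subset V}\Big|\sum_{v\in I}\big(T_v(x)-T_v(x')\big)\Big|.
\end{equation}
For every $G$ with $|V|\ge4$, equality occurs with both sides positive.
\end{theorem}

\begin{remark}
Theorem \ref{thm:homeo} is modelled on the moment map, which identifies the non-negative part of a projective toric variety with its polytope \cite[\S4.2]{Fu}. Our indexing of faces is the usual one for a Minkowski sum of simplices \cite{BBM}. The proof of Theorem \ref{thm:stab} adapts a standard fact on electrical networks, that no edge carries more than the total current; compare the stability of Laguerre cells in \cite{BK}. We do not use these results.
\end{remark}

\subsection{Combinatorial Ricci flow}
For a prescribed vector $\vec T=(T_v)_{v\in V}$, the flow of \cite{BHS,HLTZZ} is
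\begin{equation}\label{eq:flow}
\frac{dk_v}{dt}=-\big(T_v(x(t))-T_v\big)\,k_v,\qquad v\in V,
\end{equation}
where $x(t)$ is the surface with curvatures $\vec k(t)$. This equation makes sense on every stratum of $\M$. We impose no condition on $\vec T$.

\begin{theorem}\label{thm:flow}
Let $\vec T\in\R^V$ and $x(0)\in\M$. Let $P$ be the smallest face of $\bOm$ containing $\bPhi(x(0))$, and let $\vec T^*$ be the point of $P$ nearest to $\vec T$ in the Euclidean norm. Then the flow \eqref{eq:flow} exists for all $t\ge0$ and converges in $\M$ to $\bPhi^{-1}(\vec T^*)$.
\end{theorem}

\begin{theorem}\label{thm:rate}
In Theorem \ref{thm:flow}, put $\nu:=\vec T-\vec T^*$. Then
\[
\lim_{t\to\infty}t\,\big(\vec T^*-\bPhi(x(t))\big)=\alpha,
\]
where $\alpha$ is the shortest vector of the explicit polyhedron \eqref{eq:poly}, which depends only on $\vec T$ and $P$. Moreover, $\alpha=0$ if and only if $\vec T^*$ lies in the relative interior of the face of $P$ on which $\ip{\nu}{\cdot}$ is maximal. In that case $\bPhi(x(t))$ converges exponentially fast.
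\end{theorem}

Theorem \ref{thm:flow} contains \cite[Theorem 1.4]{HLTZZ}. For rays starting at a non-degenerated surface we obtain the following.

\begin{corollary}\label{cor}
Let $\vec k(0)\in\Omega_k$.
\begin{enumerate}
\item For every $\vec T\in\partial\Omega_T$, the flow converges to the surface realizing $\vec T$, and $|\Phi(\vec k(t))-\vec T|\sim|\alpha|/t$ with $\alpha\ne0$. If $\vec T\in\partial_0\Omega_T$ and $T_v=0$, then $T_v(\vec k(t))\sim1/t$.
\item For every $\vec T\in\R^V$, each $k_v(t)$ has a limit in $[0,\infty]$, and $\ln k_v(t)=\nu_vt+(\alpha_v+o(1))\ln t$.
\end{enumerate}
\end{corollary}

Convergence of the gradient to a vector of least norm is a general feature of convex gradient flows (see \cite{HS}); the new point in Theorem \ref{thm:flow} is that the surfaces converge. Quadratic programs similar to ours govern the logarithmic growth of other gradient flows, in the work of Haiden-Katzarkov-Kontsevich-Pandit \cite{HKKP} and of Soudry et al.\ \cite{So}.

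\bigskip
\noindent\textbf{Organization} Section \ref{2} places the hyperbolic and Euclidean three-circle configurations in one compact family. Section \ref{3} constructs the multi-scale surfaces. Theorems \ref{thm:real}--\ref{thm:stab} are proved in Section \ref{4}, and the results on the flow in Section \ref{5}. Appendix \ref{app} contains the computations for a single triangle.

\section{The three-circle configurations at all scales}\label{2}
\subsection{A common model for dual triangles}
We treat the background curvature as a fourth variable. For $x=(x_0,x_1,x_2,x_3)\in\R^4_{\ge0}\setminus\{0\}$ and $\{i,j,m\}=\{1,2,3\}$, put $\|x\|:=\max(x_0,\dots,x_3)$ and
\[
p:=\sqrt{x_0^2+x_1x_2+x_2x_3+x_3x_1},\qquad q_i:=(x_i+x_j)(x_i+x_m)=p^2+x_i^2-x_0^2 .
\]
Let
$\Delta:=\{z\in\mathbb C\mid 0\le\operatorname{Re}z\le1,\ \operatorname{Im}z>0,\ |z-\tfrac12|\ge\tfrac12\}$.
Its sides are the semicircle $C_1$ and the rays $C_2,C_3$ above $0,1$ respectively. We give $\Delta$ the metric
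\begin{equation}\label{eq:Q}
g_x:=\frac{|dz|^2}{Q_x^2},\qquad Q_x:=\tfrac12\big(x_1+x_2|z-1|^2+x_3|z|^2\big)+p\operatorname{Im}z>0 .
\end{equation}
Replacing $x$ by $x/\lambda$ multiplies all lengths by $\lambda$.

\begin{lemma}\label{lem:model}
The metric $g_x$ has Gaussian curvature $-x_0^2$. The side $C_i$ has geodesic curvature $x_i$ with respect to the normal pointing out of $\Delta$. The common end of $C_i$ and $C_j$ is at finite distance if and only if $x_i+x_j>0$. If $x_i>0$, the length of $C_i$ is
\begin{equation}\label{eq:l}
l_i=\int_0^\infty\frac{2\,dr}{r^2+2pr+q_i}=\int_p^\infty\frac{2\,ds}{s^2+x_i^2-x_0^2}.
\end{equation}
\end{lemma}

The lemmas of this section are proved in Appendix \ref{app}. The metric completion $\Delta^*(x)$ of $(\Delta,g_x)$ is the \emph{dual triangle} of $x$, and the added points are its \emph{points of tangency}. It is the interstice between three mutually tangent curves of constant curvature. For $x_0=1$ it is the possibly degenerated dual triangle of \cite[Lemmas 2.3 and 3.2]{HLTZZ}. For $x_0=0$ it is Euclidean, and is bounded by three circles, by two circles and a line, or by a circle and two parallel lines.

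\subsection{Total geodesic curvatures and their variation}
Put $T_j(x):=0$ if $x_j=0$, and otherwise
\[
T_0(x):=x_0^2\operatorname{Area}(\Delta,g_x),\qquad T_i(x):=x_il_i\quad(i=1,2,3).
\]
These four functions depend only on the class $[x]$ in the closed simplex $(\R^4_{\ge0}\setminus\{0\})/\R_{>0}$. Throughout, $c$ and $C$ denote positive constants.

\begin{lemma}\label{lem:cont}
The functions $T_j$ are continuous, $T_0+T_1+T_2+T_3=\pi$, and
\begin{equation}\label{eq:bounds}
c\,(x_j/\|x\|)^2\le T_j(x)\le C\,(x_j/\|x\|)^{1/2},\qquad j=0,1,2,3 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:var}
On the set of $x$ with a given support $\sigma$, the $T_j$ are smooth and
\begin{equation}\label{eq:var}
dT_j=\sum_{i\in\sigma\setminus\{j\}}w_{ij}\,(d\ln x_j-d\ln x_i),\qquad j\in\sigma .
\end{equation}
Here $w_{ij}=w_{ji}$ is a positive continuous function of $[x]$ on $\{x_ix_j>0\}$, and $w_{ij}\le2T_j$.
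\end{lemma}

We set $w_{ij}:=0$ where $x_ix_j=0$. For $x_0=1$, Lemma \ref{lem:var} is a form of the variational principle of \cite{BHS,HLTZZ}.

\section{The multi-scale circle packed surfaces}\label{3}
\subsection{Construction}
Put $\widehat V:=V\cup\{0\}$, and $\hat f:=f\cup\{0\}$ for a face $f$, regarded as a set of three vertices. A curvature vector $\vec k$ is extended to $\widehat V$ by $k_0=1$. The additive vectors below (heights, logarithms of curvatures, velocities and linear functionals) are extended by the value $0$. For $h\in\R^V$, let $\sigma_h(f)$ be the set of points of $\hat f$ at which $h|_{\hat f}$ is maximal.

Given a \emph{height} $h\in\R^V$ and $\vec k\in\Omega_k$, define $x^f\in\R^{\hat f}_{\ge0}\setminus\{0\}$ by
\begin{equation}\label{eq:xf}
x^f_j:=k_j\ \text{ if }j\in\sigma_h(f),\qquad x^f_j:=0\ \text{ otherwise}.
\end{equation}
Thus a higher vertex has infinitely larger curvature. We call $j$ \emph{active} in $f$ if $x^f_j>0$. The face $f$ is \emph{hyperbolic} if $0$ is active in it, and \emph{Euclidean} otherwise. The faces in which a vertex $v$ is active are all hyperbolic if $h_v=0$, and all Euclidean if $h_v>0$. There are none if $h_v<0$.

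\begin{definition}\label{def:surf}
The \emph{multi-scale circle packed surface} with data $(h,\vec k)$ is built as follows.
\begin{itemize}
\item For each face $f$ take $\Delta^*(x^f)$, with sides $C^f_v$, $v\in f$.
\item Let $v$ be active in some face. Going once around $v$, join the sides $C^f_v$ end to end, skipping the faces in which $v$ is not active. This gives a closed curve of geodesic curvature $k_v$ and some length $l$.
\item Attach to this curve the \emph{disc} $D_v$ with metric
\begin{equation}\label{eq:disc}
dr^2+\psi(r)^2d\tau^2,\quad \tau\in\R/l\mathbb Z,\qquad \psi''=x_0^2\psi,\quad\psi(0)=1,\quad\psi'(0)=-k_v .
\end{equation}
Here $x_0\in\{0,1\}$ is the common value of $x_0^f$ on the faces used, and $r$ runs from $0$ to the first zero of $\psi\psi'$, or to $\infty$ if there is none.
\end{itemize}
We put $C_v:=\bigcup_{f\ni v}C^f_v$. Two surfaces are identified if a homeomorphism preserving all labels is an isometry on each hyperbolic component and a similarity on each Euclidean component.
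\end{definition}

The \emph{centre} of $D_v$ is a cone point, a cusp or a closed boundary geodesic. Since arcs are glued in pairs, the result is a surface. Its cone angles at the points of tangency are multiples of $\pi$, and the unglued sides are geodesic boundary arcs. Two dual triangles lie in the same component exactly when they are joined by a chain of faces in which consecutive faces share an active vertex. The total geodesic curvature of $C_v$ is
\begin{equation}\label{eq:Tv}
T_v(x)=\sum_{f\ni v}T^f_v(x),\qquad\text{where } T^f_j(x):=T_j(x^f).
\end{equation}

If $h\le0$, cutting the discs into sectors gives the surface of \cite{HLTZZ} whose curvature is $k_v$ where $h_v=0$ and is $0$ elsewhere. If some $h_v$ is positive, there is a Euclidean component.

\begin{remark}
Let $G$ be the tetrahedron and $h=(1,0,0,0)$. The Euclidean component is a disc of cone angle $3\pi$ with three half-strips attached. The hyperbolic component is the dual triangle of $(234)$ with each side closed up and capped, so that its three points of tangency become one cone point of angle $3\pi$. These surfaces realize the facet $T_1=3\pi$.

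Uniqueness requires that the active sets come from a height. If we made a different single vertex active in each face of the tetrahedron, we would realize $(\pi,\pi,\pi,\pi)$, which the regular flat tetrahedron also realizes.
\end{remark}

\subsection{The compactification}
A surface determines the classes $[x^f]$, and conversely. Indeed, if $x'^f=c_fx^f$ for all $f$, then $c_f=1$ on hyperbolic faces, and $c_f=c_g$ when $f$ and $g$ share an active vertex. So we identify the surface with $x=([x^f])_{f\in F}$, and give $\M$ the topology of a subset of the product of $|F|$ closed simplices. On the subset $\R^V_{\ge0}$ this is the usual topology.

We write $\sigma_x(f)$ for the support of $x^f$. Inclusions such as $\sigma_x\subset\sigma_{x'}$ are meant face by face. The strata are the sets on which $\sigma_x$ is constant. The group $\R^V$ acts on $\M$ by $(e^sx)^f_j:=e^{s_j}x^f_j$, and by \eqref{eq:xf} its orbits are the strata.

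\begin{proposition}\label{prop:cpt}
The space $\M$ is the closure of $\Omega_k$ in the product of simplices. In particular, it is compact.
\end{proposition}
\begin{proof}
The surface with data $(h,\vec k)$ is the limit of $(e^{th_v}k_v)_{v\in V}\in\Omega_k$ as $t\to\infty$. Conversely, let $\vec k^n\in\Omega_k$ converge in the product. Pass to a subsequence along which $k^n_i/k^n_j$ converges in $[0,\infty]$ for all $i,j\in\widehat V$. The relation $\lim k^n_i/k^n_j<\infty$ is a total preorder, so it is the relation $h_i\le h_j$ for some $h$ with $h_0=0$. Choose a representative of each level set of $h$, taking $0$ for the one containing $0$. Put $k_j:=\lim k^n_j/k^n_i$, where $i$ represents the level set of $j$. Then $\vec k^n$ converges to the point \eqref{eq:xf}.
\end{proof}

The next result shows that the gluing rule in Definition \ref{def:surf} is the one produced by degeneration.

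\begin{proposition}\label{prop:geom}
Let $\vec k^n\in\Omega_k$ converge to $x\in\M$, and let $X$ be a component of the surface $x$. There are numbers $\lambda_n$, equal to $1$ if $X$ is hyperbolic and tending to $\infty$ otherwise, with the following property. Let $K\subset X$ be compact and disjoint from the centres and the points of tangency. For large $n$, there is a piecewise smooth embedding of $K$ into the surface $\vec k^n$ magnified by $\lambda_n$, respecting the labelled discs and dual triangles, such that the pulled back metrics converge uniformly to the metric of $X$.
\end{proposition}
\begin{proof}
If $X$ is Euclidean, put $\lambda_n:=k^n_u/k_u$ for a vertex $u$ active in $X$. Passing through common active vertices, we get $\lambda_n^{-1}(k^n_j)_{j\in\hat f}\to x^f$ for every face $f$ of $X$. The coordinate $j=0$ shows that $\lambda_n\to\infty$. If $X$ is hyperbolic, the same convergence holds with $\lambda_n=1$. By \eqref{eq:Q}, the magnified metrics converge on compact subsets of each $\Delta^*(x^f)$. There we use the identity map of $\Delta$, after removing small neighbourhoods of its three ends.

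Let $v$ be active in $X$. For every face $g\ni v$, the magnified length of $C^g_v$ is $\lambda_nT^g_v(\vec k^n)/k^n_v$. This tends to $T^g_v(x)/k_v$, which is zero if $v$ is not active in $g$. On the circle $r=0$ of $D_v$, our map is already defined on finitely many disjoint arcs, and its derivative tends to $1$. The lengths of the complementary arcs converge to the corresponding lengths in $X$. Extend the map over them proportionally to arc length, and then over $K\cap D_v$ by keeping $r$ fixed. The metrics \eqref{eq:disc} converge, because $\psi$ depends continuously on $(x_0,k_v)$.
\end{proof}

\section{Extension of the homeomorphism}\label{4}
By Lemma \ref{lem:cont}, formula \eqref{eq:Tv} defines a continuous extension $\bPhi:\M\to\R^V$ of $\Phi$. We first treat one triangle, then prove the stability estimate, and finally identify the images of the strata.

\subsection{Rigidity of one triangle}
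Let $x,x'\in\R^4_{\ge0}\setminus\{0\}$ have the same support $\sigma$, and put $\xi_j:=\ln(x_j/x'_j)$ for $j\in\sigma$. Integrating \eqref{eq:var} along a segment in logarithmic coordinates gives
\begin{equation}\label{eq:diff}
T_j(x)-T_j(x')=\sum_{i\in\sigma\setminus\{j\}}\bar w_{ij}(\xi_j-\xi_i),\qquad\bar w_{ij}=\bar w_{ji}>0 .
\end{equation}

\begin{lemma}\label{lem:inj}
The numbers $T_0(x),\dots,T_3(x)$ determine $[x]$.
\end{lemma}
\begin{proof}
By \eqref{eq:bounds} they determine the support. If they agree for $x$ and $x'$, apply \eqref{eq:diff} at an index where $\xi$ is maximal. It shows that $\xi$ is constant.
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{thm:stab}]
By continuity and Proposition \ref{prop:cpt}, we may take $x=\vec k$ and $x'=\vec k'$ in $\Omega_k$. Put $\xi_i:=\ln(k_i/k'_i)$ and $\delta^g_i:=T^g_i(x)-T^g_i(x')$, and let $A:=\{i\in\widehat V\mid\xi_i\ge\xi_j\}$. By \eqref{eq:diff},
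\[
\delta^f_j\le\sum_{i\in\hat f\setminus A}\bar w^f_{ij}(\xi_j-\xi_i)
\le\sum_{g\in F}\ \sum_{a\in\hat g\cap A}\ \sum_{i\in\hat g\setminus A}\bar w^g_{ia}(\xi_a-\xi_i)
=\sum_{g\in F}\ \sum_{a\in\hat g\cap A}\delta^g_a .
\]
The first step drops non-positive terms and the second adds non-negative ones. In the last step, the pairs inside $A$ cancel.

If $0\notin A$, the right side is $\sum_{v\in A}(T_v(x)-T_v(x'))$. If $0\in A$, it is $-\sum_{v\in V\setminus A}(T_v(x)-T_v(x'))$, because $\sum_{a\in\hat g}\delta^g_a=0$. Exchanging $x$ and $x'$ completes the proof of \eqref{eq:stab}.

If $|V|\ge4$, the two faces $f=(uvw)$ and $(uvw')$ at an edge $uv$ have $w\ne w'$. Take $h_{w'}=2$, $h_u=h_v=1$ and $h=0$ elsewhere. Changing $k_u$ changes $[x^f]$ and no other class. So $T^f_u$ and $T_u$ change by some $\varepsilon\neq0$, while $T_v$ changes by $-\varepsilon$ and the other total curvatures stay fixed. Both sides of \eqref{eq:stab} equal $|\varepsilon|$.
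\end{proof}

\subsection{The global homeomorphism and its strata}
\begin{proof}[Proof of Theorem \ref{thm:homeo}]
By Theorem \ref{thm:stab} and Lemma \ref{lem:inj}, $\bPhi$ is injective. Since $\M$ is compact, $\bPhi$ is a homeomorphism onto its image. Since $\Omega_k$ is dense and $\Phi(\Omega_k)=\Omega_T$, the image is $\bOm$.

For $\xi\in\R^V$, let $P_\xi$ be the face of $\bOm$ on which $\ip{\xi}{\cdot}$ is maximal. Every non-empty face has this form. By Lemma \ref{lem:cont},
\begin{equation}\label{eq:supp}
\ip{\xi}{\bPhi(x)}=\sum_{f\in F}\sum_{j\in\hat f}\xi_jT^f_j(x)\le\pi\sum_{f\in F}\max_{\hat f}\xi,
\end{equation}
with equality if and only if $\sigma_x\subset\sigma_\xi$. Equality holds for surfaces of height $\xi$. Hence $P_\xi=\bPhi(\{x\mid\sigma_x\subset\sigma_\xi\})$.

Let $x$ have height $h$, so that $\sigma_x=\sigma_h$. If $\bPhi(x)\in P_\xi$, then $\sigma_h\subset\sigma_\xi$, and so $P_h\subset P_\xi$. The smallest face containing $\bPhi(x)$ is therefore
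\begin{equation}\label{eq:face}
P_h=\bPhi(\{x'\mid\sigma_{x'}\subset\sigma_x\}).
\end{equation}
Thus $\bPhi(x)$ and $\bPhi(x')$ lie in the same relatively open face if and only if $\sigma_x=\sigma_{x'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Only (1) and (2) remain. Let $\vec T=\bPhi(x)$, where $x$ has height $h$. We have
\begin{equation}\label{eq:eta}
\eta^I(\vec T)=\sum_{g\in F_I}\ \sum_{i\in\hat g\setminus I}T^g_i(x).
\end{equation}
So $\eta^I(\vec T)=0$ exactly when $\sigma_x(g)\subset I$ for all $g\in F_I$. Also, $T_v=0$ exactly when $v$ is nowhere active. This proves that the stated conditions are sufficient.

Conversely, let $j\in\hat f$ be inactive in $f$, so that $h_j<m:=\max_{\hat f}h$. If $m=0$, then $j$ is a vertex of negative height and $T_j=0$. If $m>0$, put $I:=\{v\mid h_v\ge m\}$. Then $f\in F_I$ and $j\notin I$, and \eqref{eq:eta} gives $\eta^I(\vec T)=0$. Taking $j=0$ gives (1), and taking $j=v$ gives (2).
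\end{proof}

\section{Combinatorial Ricci flow with arbitrary prescribed data}\label{5}
\subsection{Convergence}
On a stratum, \eqref{eq:flow} moves $\vec k$ and keeps the height fixed. With $x^0:=x(0)$, it reads
\begin{equation}\label{eq:s}
x(t)=e^{s(t)}x^0,\qquad\dot s=\vec T-\bPhi(e^sx^0),\qquad s(0)=0 .
\end{equation}
The right side is smooth and bounded in $s$, so there is a unique solution for all time. By Lemma \ref{lem:var}, the Jacobian of $s\mapsto\bPhi(e^sx^0)$ is the positive semi-definite symmetric form
\[
H:=\sum_{f\in F}H_f,\qquad H_f(\xi,\zeta):=\sum_{\{i,j\}\subset\hat f}w^f_{ij}(\xi_i-\xi_j)(\zeta_i-\zeta_j).
\]
Hence \eqref{eq:s} is the negative gradient flow of a smooth convex function $\mathcal E$ on $\R^V$.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
As in \cite[\S2.3]{Ta} and \cite[Lemma 5.2]{HLTZZ}, we use the following estimate. It holds along the negative gradient flow of any smooth convex function on $\R^V$:
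\[
|\nabla\mathcal E(s(t))|^2\le|\nabla\mathcal E(s')|^2+t^{-2}|s'-s(0)|^2\qquad(s'\in\R^V,\ t>0).
\]
By Theorem \ref{thm:homeo}, the points $\bPhi(e^{s'}x^0)$ fill the relative interior of $P$. Hence $\limsup_{t\to\infty}|\bPhi(x(t))-\vec T|\le|\vec T^*-\vec T|$. Since $\bPhi(x(t))\in P$ and the nearest point is unique, $\bPhi(x(t))\to\vec T^*$. Now apply the continuous map $\bPhi^{-1}$.
\end{proof}

\subsection{The rate of convergence}
Let $x^*$ be the limit. Write $\sigma^0$ and $\sigma^*$ for the supports of $x^0$ and $x^*$, and let $\sigma^\nu(f)$ be the set on which $\nu|_{\sigma^0(f)}$ is maximal. Then $\sigma^\nu$ is the support of $\lim_{t\to\infty}e^{t\nu}x^0\in\M$. By \eqref{eq:face} and the argument of \eqref{eq:supp}, the face of $P$ on which $\ip{\nu}{\cdot}$ is maximal is $\bPhi(\{x\mid\sigma_x\subset\sigma^\nu\})$. It contains the nearest point $\vec T^*$, so
\[
\sigma^*\subset\sigma^\nu\subset\sigma^0 .
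\]

A \emph{vanishing corner} is a pair $\omega=(j,f)$ with $j\in\hat f\setminus\sigma^*(f)$. It is \emph{slow} if $j\in\sigma^\nu(f)$, and \emph{fast} otherwise. Let $\mathcal C$ be the set of slow corners. By Theorem \ref{thm:homeo}, $\mathcal C$ is empty exactly when $\vec T^*$ lies in the relative interior of the face just described.

For a non-empty $\sigma\subset\{0,1,2,3\}$, put $d_j:=0$ for $j\in\sigma$. For $j\notin\sigma$, define $d_j$ by the table
\begin{equation}\label{eq:d}
\begin{array}{l|cc}
 & j=0 & j\ne0\\ \hline
\sigma=\{i\}\text{ with }i\neq0 & 1 & 2\\
\text{any other }\sigma & 1/2 & 1
\end{array}
\end{equation}
These weights are chosen to give the following approximate Euler identity, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:euler}
Let $x\in\R^4_{\ge0}$ tend to a point with support $\sigma$. Put $\D:=\sum_id_ix_i\,\partial/\partial x_i$ and $\Lambda:=\sum_{i\notin\sigma}T_i$. Then for $j\notin\sigma$,
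\[
\D T_j=T_j+o(\Lambda)\qquad\text{and}\qquad\Lambda\ge c\,x_j^{1/d_j}.
\]
\end{lemma}

Let $d^f\in\R^{\hat f}$ be the weights of $\sigma^*(f)$, and write $d_\omega:=d^f_j$. Let $N$ be the space of $\xi\in\R^V$ which, extended by $\xi_0=0$, are constant on each $\sigma^*(f)$. Call this constant $\xi_f$. For a vanishing corner $\omega=(j,f)$, define $a_\omega\in N$ by
\[
\ip{a_\omega}{\xi}=(\xi_f-\xi_j)/d_\omega\qquad(\xi\in N).
\]
The polyhedron in Theorem \ref{thm:rate} is
\begin{equation}\label{eq:poly}
\mathcal A:=\{\xi\in N\mid\xi_f-\xi_j\ge d^f_j\ \text{ for all }(j,f)\in\mathcal C\}.
\end{equation}
It contains a large multiple of any height of $x^*$. Its shortest vector $\alpha$ is zero exactly when $\mathcal C=\varnothing$.

If $\mathcal C\ne\varnothing$, let $a^*$ be the shortest vector in the convex hull of $\{a_\omega\}_{\omega\in\mathcal C}$. Every $\xi\in\mathcal A$ satisfies $\ip{a^*}{\xi}\ge1$, so $a^*\ne0$. Moreover, $\ip{a_\omega}{a^*}\ge|a^*|^2$ for $\omega\in\mathcal C$. Therefore
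\begin{equation}\label{eq:alpha}
\alpha=a^*/|a^*|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $y(t):=\vec T^*-\bPhi(x(t))$ and $Y(t):=\int_0^ty$. Then $y\to0$, $Y=o(t)$ and $s=t\nu+Y$. Write $T_\omega:=T^f_j(x(t))$ and
\[
L:=\sum_\omega d_\omega T_\omega,
\]
where the sum is over all vanishing corners. Note that $L\to0$.

\medskip
\noindent\emph{Step 1: first estimates.}
For $i\in\sigma^*(f)$ and $j\in\sigma^0(f)$,
\begin{equation}\label{eq:ratio}
x^f_j(t)/\|x^f(t)\|\asymp\exp\big(-(\nu_i-\nu_j)t-(Y_i-Y_j)\big).
\end{equation}
By \eqref{eq:bounds}, there is $\gamma>0$ such that $T_\omega=O(e^{-\gamma t})$ at fast corners, whereas $T_\omega\ge e^{-o(t)}$ at slow corners. If $i,j\in\hat f$ and $\nu_i\ne\nu_j$, then $(i,f)$ or $(j,f)$ is fast, so $w^f_{ij}=O(e^{-\gamma t})$ by Lemma \ref{lem:var}. Since $\dot s=\nu+y$, we obtain
\begin{equation}\label{eq:evol}
\ip{\xi}{\dot y}=-H(\xi,y)+O(|\xi|e^{-\gamma t}),\qquad
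\dot L=\sum_fH_f(d^f,y)+O(e^{-\gamma t}).
\end{equation}
The weight $w^f_{ij}$ has a positive limit if $i,j\in\sigma^*(f)$, and is $O(L)$ otherwise. Hence
\begin{equation}\label{eq:H}
\begin{aligned}
H_f(\xi,\zeta)&=O(L|\xi||\zeta|)&&\text{if $\xi$ is constant on }\sigma^*(f),\\
H(\zeta,\zeta)&\ge c|\zeta|^2&&\text{if }\zeta\perp N .
\end{aligned}
\end{equation}

Split $y=y'+y''$ with $y'\in N$ and $y''\perp N$. For $\xi\in N$, the identity $\sum_{j\in\hat f}T^f_j=\pi$ gives $\ip{\xi}{y}=\sum_{\omega=(j,f)}T_\omega(\xi_f-\xi_j)$. That is,
\begin{equation}\label{eq:y'}
y'=\sum_\omega d_\omega T_\omega\,a_\omega=O(L).
\end{equation}
Taking $\xi=y''$ in \eqref{eq:evol}, and using \eqref{eq:H} and Young's inequality, we find
\begin{equation}\label{eq:y''}
\frac{d}{dt}|y''|^2\le-c|y''|^2+C\big(L^4+e^{-2\gamma t}\big).
\end{equation}
If $\mathcal C=\varnothing$, then $L=O(e^{-\gamma t})$, so $y$ decays exponentially and the theorem holds.

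Assume from now on that $\mathcal C\ne\varnothing$. Then $e^{-\gamma t}=o(L^m)$ for every $m$. By \eqref{eq:evol} and \eqref{eq:H}, $\dot L=o(L)$. So \eqref{eq:y''} shows that $\rho:=|y''|^2/L^4$ satisfies $\dot\rho\le-(c-o(1))\rho+C$. Thus $\rho$ is bounded, and
\begin{equation}\label{eq:small}
y''=O(L^2).
\end{equation}
Let $\beta(t)$ be the probability vector on $\mathcal C$ proportional to $(d_\omega T_\omega)_{\omega\in\mathcal C}$, and put $u:=\sum_{\omega\in\mathcal C}\beta_\omega a_\omega$. By \eqref{eq:y'} and \eqref{eq:small},
\[
y/L=u+o(1),\qquad R:=|y|^2/L^2=|u|^2+o(1).
\]

\medskip
\noindent\emph{Step 2: $R$ converges.}
In a face $f$ put $\phi_j:=y'_f-y'_j$. This vector is $O(L)$ and vanishes on $\sigma^*(f)$. For any $\zeta\in\R^{\hat f}$ vanishing on $\sigma^*(f)$, \eqref{eq:var} and Lemma \ref{lem:euler} give
\begin{equation}\label{eq:key}
H_f(d^f,\zeta)=\sum_j\zeta_j\,\D T^f_j=\sum_{j\notin\sigma^*(f)}\zeta_jT^f_j+o(L|\zeta|).
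\end{equation}
We have $H_f(d^f,y')=-H_f(d^f,\phi)$. Summing over $f$ and using \eqref{eq:evol}--\eqref{eq:y'} and \eqref{eq:small}, we get
\begin{equation}\label{eq:L}
\dot L=-|y'|^2+o(L^2)=-\big(R+o(1)\big)L^2 .
\end{equation}

Next let $\zeta_j:=\phi_j^2/d^f_j$ off $\sigma^*(f)$, and $\zeta_j:=0$ on it. Then
\[
(\phi_i-\phi_j)^2\ge(d^f_i-d^f_j)(\zeta_i-\zeta_j).
\]
This is the discrete Picone inequality. It is an equality if $i$ or $j$ lies in $\sigma^*(f)$, and otherwise it follows from the AM--GM inequality. Hence $H_f(y',y')\ge H_f(d^f,\zeta)$. Also $H(y,y)\ge H(y',y')-O(L^4)$, by \eqref{eq:H} and \eqref{eq:small}. So \eqref{eq:key} yields
\[
H(y,y)\ge\sum_\omega d_\omega T_\omega\ip{a_\omega}{y'}^2+o(L^3)
=L^3\Big(\sum_{\omega\in\mathcal C}\beta_\omega\ip{a_\omega}{u}^2+o(1)\Big).
\]
Together with \eqref{eq:evol} and \eqref{eq:L}, this gives
\begin{equation}\label{eq:R}
\dot R\le-2L\big(W(\beta)+o(1)\big),
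\end{equation}
where
\[
W(\beta):=\sum_{\omega\in\mathcal C}\beta_\omega\ip{a_\omega}{u}^2-|u|^4=\sum_{\omega\in\mathcal C}\beta_\omega\ip{a_\omega-u}{u}^2\ge0 .
\]

If $W(\beta)=0$, then $u$ is the point nearest to the origin in the affine hull of $\{a_\omega\mid\beta_\omega>0\}$. So $|u|^2$ then belongs to a fixed finite set $\mathcal R$. Suppose that $\liminf R<\limsup R$, and choose $r\notin\mathcal R$ strictly between them. There are times $t_n\to\infty$ with $R(t_n)=r$ and $\dot R(t_n)\ge0$. By \eqref{eq:R}, a limit point of $\beta(t_n)$ has $W=0$ and $|u|^2=r$. This is a contradiction. Hence $R$ has a limit $R_\infty$, and $R_\infty\ge|a^*|^2>0$.

\medskip
\noindent\emph{Step 3: the value of the limit.}
By \eqref{eq:L}, $L\sim1/(R_\infty t)$. Hence $|y|\sim R_\infty^{-1/2}/t$, and
\begin{equation}\label{eq:Y}
|Y(t)|\le\big(R_\infty^{-1/2}+o(1)\big)\ln t .
\end{equation}
By \eqref{eq:small}, the component of $Y$ orthogonal to $N$ is bounded. For a slow corner $\omega$, the lower bound in Lemma \ref{lem:euler} and \eqref{eq:ratio} therefore give $L\ge c\exp(-\ip{a_\omega}{Y})$. So $\ip{a_\omega}{Y}\ge\ln t-C$, and a convex combination gives $\ip{a^*}{Y}\ge\ln t-C$. Comparison with \eqref{eq:Y} shows that $R_\infty\le|a^*|^2$.

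Thus $|u|\to|a^*|$. The shortest vector of the convex hull is unique, so $u\to a^*$. Finally, $ty=tL\,(u+o(1))\to a^*/|a^*|^2$, which is $\alpha$ by \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $P=\bOm$. If $\vec T\in\partial\Omega_T$, then $\nu=0$ and $\vec T^*$ is not interior to $P$, so $\alpha\ne0$. If $\vec T\in\partial_0\Omega_T$, let $I:=\{v\mid T_v=0\}$. Then $\sigma^*(f)=\hat f\setminus I$, so $\mathcal A$ consists of the $\xi$ with $\xi\le-1$ on $I$ and $\xi=0$ elsewhere. Hence $\alpha=-1$ on $I$, which proves (1).

The expansion in (2) follows by integrating $\dot s=\nu+y$. If $v$ is active in a face $f$ of $x^*$, then $k_v(t)=x^f_v(t)/x^f_0(t)$ converges in $(0,\infty]$. Otherwise $0<T_v(\vec k(t))\to0$, so $k_v$ is eventually monotone by \eqref{eq:flow}.
\end{proof}

\begin{remark}
Theorem \ref{thm:real} tells in advance which stratum contains the surface realizing a given $\vec T\in\partial\Omega_T$. If the flow is started in that stratum, it finds the surface exponentially fast, by Theorems \ref{thm:rate} and \ref{thm:stab}.
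\end{remark}

\appendix
\section{Hyperbolic and Euclidean calculations}\label{app}
\subsection{The model triangle}
\begin{proof}[Proof of Lemma \ref{lem:model}]
The Gaussian curvature of $|dz|^2/Q^2$ is $Q\nabla^2Q-|\nabla Q|^2$, where $\nabla^2$ is the Laplacian. For $Q=Q_x$ this equals
\[
(x_2+x_3)(x_1+x_2)-x_2^2-p^2=-x_0^2 .
\]
The reflections $z\mapsto1-\bar z$ and $z\mapsto1/\bar z$ preserve $\Delta$. They exchange the indices $2,3$ and $1,3$ respectively, both in the sides and in $g_x$. So it suffices to consider $C_2$ and its end $z=0$.

The geodesic curvature of a straight line is the normal derivative of $Q$. On $C_2$ the outward derivative is $x_2$. The end $z=0$ is at finite distance exactly when $Q_x(0)=(x_1+x_2)/2$ is positive. At the point of $C_2$ with imaginary part $b$, we have $2Q_x=(x_2+x_3)b^2+2pb+x_1+x_2$. The substitutions $r=(x_2+x_3)b$ and $s=r+p$ give \eqref{eq:l}.
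\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Normalize $\|x\|=1$, and let $i\in\{1,2,3\}$. Since $p\le2$, $q_i\le4$ and $Q_x\le C(1+|z|^2)$, we have
\begin{equation}\label{eq:lower}
T_i\ge x_i,\qquad T_0\ge cx_0^2 .
\end{equation}
For the upper bounds we may assume, by symmetry, that $x_0=1$ or $x_1=1$.

If $x_0=1$, then $Q_x\ge\operatorname{Im}z$, so $T_0\le\pi$. Also $p\ge1$ and $q_i\ge x_i^2$. Splitting the first integral in \eqref{eq:l} at $r=1$ gives $T_i\le x_i\big(2+\ln(1+2x_i^{-2})\big)\le C\sqrt{x_i}$.

If $x_1=1$, then $q_i\ge x_i$, so $T_i\le\pi x_i/\sqrt{q_i}\le\pi\sqrt{x_i}$. Also $T_0\le x_0^2\int_0^\infty(\frac12+x_0b)^{-2}\,db=2x_0$.

This proves \eqref{eq:bounds}, and with it the continuity of $T_j$ where $x_j=0$. Where $x_j>0$, continuity follows from dominated convergence. If all $x_j$ are positive, $\Delta^*(x)$ is a compact triangle with zero angles, and the Gauss-Bonnet formula gives $\sum_jT_j=\pi$. This identity extends by continuity.
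\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We may assume $|\sigma|\ge2$, so that $p>0$. Smoothness follows from \eqref{eq:l} and $\sum_jT_j=\pi$. For distinct $i,j\in\sigma$ put $w_{ij}:=-x_j\,\partial T_i/\partial x_j$. For $i,j\ne0$, differentiating the second integral in \eqref{eq:l} gives
\[
w_{ij}=\frac{x_ix_j}{(x_i+x_j)\,p},\qquad
w_{i0}=4x_0^2x_i\int_p^\infty\frac{s/p-1}{(s^2+x_i^2-x_0^2)^2}\,ds .
\]
For the second formula we used $1/q_i=\int_p^\infty2s\,(s^2+x_i^2-x_0^2)^{-2}ds$. Both expressions are positive and continuous, and the first is symmetric. By $\sum_jT_j=\pi$, this symmetry and the homogeneity of $T_i$,
\[
w_{0i}=\sum_{j\in\sigma\setminus\{0\}}x_i\frac{\partial T_j}{\partial x_i}
=\sum_{j\in\sigma\setminus\{0\}}x_j\frac{\partial T_i}{\partial x_j}=w_{i0}.
\]
Homogeneity now gives \eqref{eq:var}. Finally, $Q_x$ is non-decreasing in $x_j$, so lengths and areas are non-increasing. Hence $\sum_{i\neq j}w_{ij}=x_j\,\partial T_j/\partial x_j\le2T_j$.
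\end{proof}

\subsection{The approximate Euler identity}
\begin{proof}[Proof of Lemma \ref{lem:euler}]
If $x_j=0$, then $T_j=\D T_j=0$ and both claims hold for that $j$. So the lengths $l_j$ are needed only where $x_j>0$. There are three cases.

\medskip
\noindent\emph{Case 1: $0\notin\sigma$ and $|\sigma|\ge2$.} Near the limit point, $p\ge c$ and $Q_x\ge c(1+|z|^2)$ on $\Delta$. Hence $\D Q_x=o(Q_x)$ uniformly on $\Delta$. It follows that $\D l_j=o(l_j)$ and $\D\operatorname{Area}=o(\operatorname{Area})$. By \eqref{eq:d}, $\D(x_0^2)=x_0^2$, and $\D x_j=x_j$ for $0\ne j\notin\sigma$. So $\D T_j=(1+o(1))T_j$ for all $j\notin\sigma$. The lower bound is \eqref{eq:lower}.

\medskip
\noindent\emph{Case 2: $0\in\sigma$.} Here $d_j=1$, $p\ge c$ and $\D p\to0$. By \eqref{eq:l},
\[
0\le-\D l_j=\int_0^\infty\frac{2(2r\,\D p+\D q_j)}{(r^2+2pr+q_j)^2}\,dr\le\frac{\D p}{p}\,l_j+\frac{\D q_j}{p\,q_j}.
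\]
If $q_j$ has a positive limit, the last term tends to $0$, while $l_j\ge c$. If $q_j\to0$, the last term is at most $2/p$, while $l_j\to\infty$. In both cases $\D l_j=o(l_j)$, so $\D T_j=(1+o(1))T_j$. The lower bound is again \eqref{eq:lower}.

\medskip
\noindent\emph{Case 3: $\sigma=\{1\}$, up to symmetry.} Normalize $x_1=1$. We have $d_0=1$, $d_2=d_3=2$ and $p\to0$, and we may assume $p>0$. Now
\[
\D(p^2)=2p^2+2x_2x_3,\qquad \D q_2=2q_2+2x_2(x_2+x_3).
\]
So $\D p=(1+o(1))p$ and $\D q_2=(2+o(1))q_2$. Regard the first integral in \eqref{eq:l} as a function $l(p,q)$. It satisfies $l(\lambda p,\lambda^2q)=l(p,q)/\lambda$. Hence $p\,\partial_pl+2q\,\partial_ql=-l$, and both terms on the left are non-positive. Therefore $\D l_2=-(1+o(1))l_2$. Since $\D x_2=2x_2$, we get $\D T_2=(1+o(1))T_2$. The same holds for $T_3$.

Finally,
\[
\Lambda=\pi-T_1=\pi-\int_p^\infty\frac{2\,ds}{s^2+1-x_0^2}
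\]
is a smooth function of $(p,x_0^2)$ near the origin. There it vanishes and has $p$-derivative $2$. As $x_0\le p$, both $\Lambda$ and $\D\Lambda$ equal $(2+o(1))p$. Subtracting the identities for $T_2$ and $T_3$ gives $\D T_0=T_0+o(\Lambda)$. The lower bound follows from $p\ge\max(x_0,\sqrt{x_2},\sqrt{x_3})$.
\end{proof}

\end{document}
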